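# Koszul Duality for Sheaves on Stratified Polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact stratified polyhedron and $\delta$ a perversity. When the strata are simplices, perverse sheaves on $X$ are known to be Koszul dual to sheaves constant along perverse simplices. We construct the duality functor for an arbitrary stratification and prove that it is always fully faithful. We determine when it is an equivalence, and when it is a Koszul duality of abelian categories. For a regular cell complex it is always an equivalence, while perverse sheaves are Koszul exactly when certain intersections of two closed cells have no homology in positive degrees. This condition can fail in dimension three. We also answer Vybornov's question on the image of the stratification-constructible perverse sheaves, and we compare the functor with Verdier duality for every perversity.

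## Introduction

**1.** A perversity $\delta$ cuts a simplicial complex into *perverse simplices*. They were introduced by R. MacPherson [Mac] and are the building blocks of the basic sets of intersection homology [GM]. MacPherson described the perverse sheaves constructible with respect to a triangulation by linear algebra data, and A. Polishchuk [Pol] proved that the resulting algebra is Koszul. M. Vybornov identified the Koszul dual category in two ways: as sheaves on a finite "perverse topology", and as sheaves constant along perverse simplices ([Vyb1], [Vyb2, Theorems D1, D2]). He proposed to study the latter category on more general stratified spaces. He also asked how to recognize, on the dual side, the perverse sheaves constructible with respect to a coarser stratification.

For the two extreme perversities the duality compares cellular sheaves with cosheaves. In that form it is known for regular cell complexes [Yan, Cur] and for a wider class of posets [Aoki]. For the other perversities we know of no extension beyond simplicial complexes. Here we treat all perversities on all compact stratified polyhedra, over any field $\mathbb F$.

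**2.** Each stratum $j_S:S\to X$ has an integer $\delta(S)$ and a *perverse stratum* $P_S$ attached to it (see 1.1). We say that $S$ has *type $*$* if $\delta(S)\ge0$, and *type $!$* otherwise. We call $S$ an *$\mathbb F$-cell* if local systems on $S$ have no higher cohomology, as happens when $S$ is contractible.

Let $\mathcal D_c(X)$ and $\mathcal D_\delta(X)$ be the bounded derived categories constructible along the strata and along the perverse strata. Let $\widehat{\mathcal D}_\delta(X)$ be the closure of $\mathcal D_\delta(X)$ under cones and arbitrary direct sums. Every $F\in\mathcal D_c(X)$ receives a universal map $KF\to F$ from an object of $\widehat{\mathcal D}_\delta(X)$. This $K$ is our duality functor.

**Theorem A.** *Let $X$ be a compact stratified polyhedron and $\delta$ a perversity.*

1. *The functor $K:\mathcal D_c(X)\to\widehat{\mathcal D}_\delta(X)$ is fully faithful and preserves hypercohomology.*
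2. *It is an equivalence onto $\mathcal D_\delta(X)$ if and only if, for every stratum $S$ of type $!$ and every $F\in\mathcal D_c(X)$, the functor $M\mapsto H^0(X,Rj_{S*}M^\vee\otimes F)$ on finite locally constant complexes on $S$ is representable. This holds if the strata of type $!$ are $\mathbb F$-cells.*
3. *Suppose that all strata are simply connected, and let $U_T$ be the open star of the closure of a stratum $T$. Then $K$ is an equivalence onto $\mathcal D_\delta(X)$ if and only if the homotopy fibre of $U_T\cap S\to S$ has finite-dimensional homology for all $S$ of type $!$ and all $T$.*

In particular $\mathcal D_c(X)\simeq\mathcal D_\delta(X)$ for regular cell complexes and for Schubert stratifications.

**3.** Let $\mathcal M(X,\delta)$ be the category of perverse sheaves. Let $\mathcal{SH}_\delta(X)$ be the category of sheaves in $\mathcal D_\delta(X)$, which we call *$\delta$-sheaves*; it is written $\mathcal{SH}_c(X,-\delta)$ in [Vyb2]. A bounded complex of $\delta$-sheaves is *linear* if its term of degree $m$ is a sum of injective hulls of sheaves $\mathbb F_{P_S}$ with $\delta(S)=-m$. Put $N_S=Rj_{S*}\mathbb F$. The next theorem finds all stratified polyhedra on which the duality of [Vyb2, Theorem D2] holds.

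**Theorem B.** *The following are equivalent.*

1. *There is a triangulated equivalence $\mathcal D_c(X)\simeq D^b(\mathcal{SH}_\delta(X))$ taking every simple perverse sheaf $IC(S,\mathcal L)$ to an injective $\delta$-sheaf placed in degree $-\delta(S)$.*
2. *For simple perverse sheaves, $\operatorname{Ext}^i(IC(S,\mathcal L),IC(T,\mathcal L'))=0$ unless $i=\delta(S)-\delta(T)$.*
3. *(a) Every stratum is an $\mathbb F$-cell; (b) every $N_S$ is a sheaf; and (c) $H^i(X,N_S\otimes N_T)=0$ for $i>0$ whenever $\delta(S)>0>\delta(T)$.*

*In this case $K$ is an equivalence as in (1), and $D^b(\mathcal M(X,\delta))\simeq\mathcal D_c(X)$. The categories $\mathcal M(X,\delta)$ and $\mathcal{SH}_\delta(X)$ are the module categories of a Koszul algebra and of its Koszul dual. The functor $K$ identifies $\mathcal M(X,\delta)$ with the category of linear complexes.*

Condition (b) says that links have no higher cohomology. It fails for flag varieties of positive dimension, although their middle perverse sheaves are Koszul [BGS]. So Theorem B does not classify all Koszul categories of perverse sheaves.

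**4.** For regular cell complexes we do obtain such a classification. Let $\pi:X\to\Lambda$ be the quotient map collapsing each perverse stratum to a point. In the simplicial case, sheaves on the finite space $\Lambda$ are the sheaves on the perverse topology in [Vyb2, Theorem D1].

**Theorem C.** *Let $X$ be a finite regular cell complex, with simple perverse sheaves $L_\sigma$. Call a pair of cells $(\sigma,\tau)$ mixed if $\delta(\sigma)>0>\delta(\tau)$.*

1. *We have $D^b(\mathcal M(X,\delta))\simeq\mathcal D_c(X)\simeq\mathcal D_\delta(X)$. For a mixed pair,*
$$\operatorname{Ext}^i(L_\sigma,L_\tau)\cong H_{\delta(\sigma)-\delta(\tau)-i}(\bar\sigma\cap\bar\tau;\mathbb F).$$
2. *$\mathcal M(X,\delta)$ is Koszul if and only if $H_{>0}(\bar\sigma\cap\bar\tau;\mathbb F)=0$ for all mixed pairs. Its Koszul dual is then $\mathcal{SH}_\delta(X)$.*
3. *$R\pi_*:\mathcal D_c(X)\to D^b(\Lambda)$ is an equivalence if and only if $\bar\sigma\cap\bar\tau$ is empty or $\mathbb F$-acyclic for all mixed pairs.*

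Closed simplices meet in faces, so Theorems D1 and D2 of [Vyb2] follow, in any characteristic. They do not extend to all regular cell complexes: exactly four perversities give a Koszul category on every such complex. For the middle perversities there is a counterexample with eight cells, and Koszulity can depend on the characteristic (3.3.4).

**5.** Our last two results answer the question in [Vyb2, Remark 4.2.12] and extend the comparison with Verdier duality $\mathbb D$ in [Vyb2, Theorem E] to all perversities.

**Theorem D.** *Let $X'$ be $X$ stratified by the simplices of a triangulation refining its stratification. The duality functor of $X'$ identifies $\mathcal M(X,\delta)$ with the category of those linear complexes $G$ on $X'$ for which*
$$H^*_c(\sigma\cup\tau,G)=0$$
*whenever $\sigma$ is a codimension one face of $\tau$ and the open simplices $\sigma,\tau$ lie in the same stratum of $X$.*

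**Theorem E.** *For $F,F'\in\mathcal D_c(X)$ there is a natural isomorphism*
$$R\Gamma(X,K_\delta F\otimes K_{-\delta}F')\cong R\Gamma(X,F\otimes F').$$
*If $K_\delta$ takes values in $\mathcal D_\delta(X)$, then $K_{-\delta}\circ\mathbb D\simeq\widetilde{\mathbb D}\circ K_\delta$, where $\widetilde{\mathbb D}$ is the restriction of $K_{-\delta}\circ\mathbb D$ to $\mathcal D_\delta(X)$.*

**6.** Several ingredients come from earlier work. Lemma 1.2.4 is a piecewise linear form of hyperbolic localization [Br]. The description of simple perverse sheaves as $*$- or $!$-extensions, and the simplicial case of the Ext formula, are due to Polishchuk [Pol]. The derived equivalence in Lemma 3.1.4 follows the argument of [BGS, 3.2–3.3] and is known in greater generality [BB, CW]. The end of the proof of Lemma 2.2.3 is the usual argument for Serre functors [BK]. The functor $K$ resembles the Radon transform of [BBM]. For a different partial form of Verdier duality see [DHST], and for another model of perverse sheaves on flag varieties see [Vyb3].

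**7.** Chapter 1 defines perverse strata and proves two lemmas on constructible complexes. Chapter 2 constructs $K$ and proves Theorem A. Chapter 3 contains Theorems B and C, and Chapter 4 contains Theorems D and E.

**8.** Local systems have finite rank, and simplices and cells are open. For a locally closed subset $Z$, the sheaf $\mathbb F_Z$ is the constant sheaf on $Z$ extended by zero. We write $\operatorname{Ext}^i(F,F')$ for $\operatorname{Hom}(F,F'[i])$ in the derived category of sheaves, $V^*$ for a dual vector space, and $M^\vee$ for $R\mathcal Hom(M,\mathbb F)$. Operations on unbounded complexes are those of [Spa].

## Chapter 1. Preliminaries

### 1.1. Stratified polyhedra and perverse strata

**1.1.1. Definition.** A *compact stratified polyhedron* is a space $X$ with a finite triangulation $\mathcal T$ and a filtration by subcomplexes $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$. The components of the sets $S_k=X_k\setminus X_{k-1}$ are the *strata*. We require:

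- (i) $S_k$ is a topological $k$-manifold or is empty;
- (ii) for every local system $\mathcal L$ on a stratum $S$, the cohomology sheaves of $Rj_{S*}\mathcal L$ are locally constant on all strata;
- (iii) every closed union of strata is a full subcomplex.

By (ii), the closure of a stratum is a union of strata. Condition (iii) is achieved by one barycentric subdivision. Compact Whitney stratified spaces are examples [Gor]. So are finite regular cell complexes, for which we take $\mathcal T$ to be the barycentric subdivision.

**1.1.2.** A *perversity* is a function $\delta:\mathbb Z_{\ge0}\to\mathbb Z$ with $\delta(0)=0$ such that, for $k\ge1$, the value $\delta(k)$ is either $\max_{i<k}\delta(i)+1$ or $\min_{i<k}\delta(i)-1$. The integer $k$ has type $*$ if $\delta(k)\ge0$ and type $!$ otherwise. The function $-\delta$ is also a perversity.

The associated perversity in the sense of [BBD] is $p(k)=-\delta(k)$ for type $*$ and $p(k)=-\delta(k)-k$ for type $!$. Thus $-p(k)$ counts the integers of type $*$ in $[1,k]$, and $p(k)+k$ counts those of type $!$. We put $\delta(S)=\delta(\dim S)$ and $p(S)=p(\dim S)$.

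**1.1.3.** Let $t_k(x)$ be the sum of the barycentric coordinates of $x$ at the vertices lying in $S_k$. By (iii),
$$S_k=\{t_k>0,\ t_i=0\text{ for }i>k\}.$$
Put $E_k=\{t_k=1\}$, $W_k=\{t_k>0\}$, and
$$P_k=\{t_k>0,\ t_i=0\text{ whenever }\delta(i)>\delta(k)\}.$$
Let $P_k^-$ be the set defined in the same way for $-\delta$.

The sets $S_k,P_k,P_k^-,W_k$ are locally closed unions of simplices, and each deformation retracts linearly onto $E_k$. Their components are therefore indexed by the $k$-dimensional strata. We write $E_S$ and $P_S$ for the components of $E_k$ and $P_k$ corresponding to $S$.

The $P_S$ are the *perverse strata*. They partition $X$, and the unions $\bigcup_{\delta(k)\le m}P_k$ are closed. The perverse strata of $X_m$ are the nonempty sets $P_S\cap X_m$. When the strata are simplices we recover the perverse simplices of [Vyb2, 1.1.8].

**1.1.4.** Let $S$ be an $\mathbb F$-cell. It is homotopy equivalent to the finite complex $E_S$, so $\chi(S)=1$ and
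$$\dim H^0(S,\mathcal L)=\chi(S)\operatorname{rk}\mathcal L=\operatorname{rk}\mathcal L.$$
Hence all local systems on $S$ are constant. In particular the dualizing complex $\omega_S$ is $\mathbb F[\dim S]$, and $R\Gamma_c(S,\mathbb F)\cong\mathbb F[-\dim S]$.

### 1.2. Constructible complexes

**1.2.1.** Let $\mathcal D_{\mathcal T}(X)$ be the derived category of complexes, possibly unbounded and of infinite rank, whose cohomology is constant on each simplex of $\mathcal T$. Such a complex is *finite* if the total cohomology of each stalk is finite-dimensional.

For $C\in\mathcal D_{\mathcal T}(X)$, the complex $R\Gamma(\operatorname{St}\sigma,C)$ of sections over the open star of $\sigma$ is the stalk $C_\sigma$. For sheaves this is [KS, 8.1.4], and the general case follows because $X$ has finite cohomological dimension. So the sheaves $\mathbb F_{\operatorname{St}\sigma}$ are compact generators of $\mathcal D_{\mathcal T}(X)$, and finite complexes are compact. The sheaves $\mathbb F_{\bar\sigma}$ are generators as well.

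The categories $\mathcal D_c(X)$ and $\mathcal D_\delta(X)$ consist of the finite complexes whose cohomology is locally constant on strata, respectively on perverse strata. We write $\mathcal D_{lc}(Z)$ for the finite complexes on $Z$ with locally constant cohomology. By homotopy invariance, the retractions of 1.1.3 identify this category for $Z=E_k,S_k,P_k,P_k^-,W_k$. We use the same letter for corresponding objects.

By (i) and (ii), $\mathbb D$ is an involution of $\mathcal D_c(X)$. For $C\in\mathcal D_{\mathcal T}(X)$ and finite $F$,
$$\operatorname{Hom}(C,\mathbb DF)=H^0(X,C\otimes F)^*.\tag{1}$$
If we choose one of the extensions $j_{S!}$, $Rj_{S*}$ for each stratum, then the resulting extensions of local systems generate $\mathcal D_c(X)$.

**1.2.2.** We recall some facts from [BBD, 1.4, 2.1]. An object $F\in\mathcal D_c(X)$ is *perverse* if, for every stratum $S$, the complex $j_S^*F$ lies in degrees $\le p(S)$ and $j_S^!F$ lies in degrees $\ge p(S)$. Perverse sheaves form the heart $\mathcal M(X,\delta)$ of a bounded $t$-structure, and they have finite length. The simple ones are the $IC(S,\mathcal L)$ with $\mathcal L$ irreducible. Here $IC(S,\mathcal L)$ is the unique extension of $\mathcal L[-p(S)]$ to $\bar S$ for which both inequalities are strict on the strata of $\bar S\setminus S$.

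We shall use the following consequence of [BBD, 3.1.16]. Let $\mathcal A$ be the heart of a bounded $t$-structure on $\mathcal D=\mathcal D_c(X)$ or $\mathcal D_\delta(X)$. Suppose every object of $\mathcal A$ is a quotient of some $\Pi\in\mathcal A$ with $\operatorname{Ext}^{>0}(\Pi,\mathcal A)=0$, or suppose the dual condition holds. Then the realization functor $D^b(\mathcal A)\to\mathcal D$ is an equivalence.

**1.2.3. Lemma.** *Let $i:Y\to X$ be a full subcomplex, $u:V\to X$ its open star, and $r:V\to Y$ the linear retraction. For $H\in\mathcal D_{\mathcal T}(Y)$ and $C\in\mathcal D_{\mathcal T}(X)$, restriction to $Y$ is an isomorphism*
$$\operatorname{Hom}(u_!r^*H,C)\cong\operatorname{Hom}(H,i^*C).$$

*Proof.* Both sides turn sums in $H$ into products, so we may take $H$ to be a shift of $\mathbb F_{\operatorname{St}_Y\sigma}$. Since $r^{-1}(\operatorname{St}_Y\sigma)=\operatorname{St}_X\sigma$, both sides are then the same cohomology group of $C_\sigma$. ∎

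**1.2.4. Lemma.** *Let $M\in\mathcal D_{lc}(P_k)$, and let $M_{P_k}$ be its extension by zero. For $C\in\mathcal D_{\mathcal T}(X)$ there is a natural isomorphism*
$$R\operatorname{Hom}(M_{P_k},C)\cong R\Gamma_c(P_k^-,M^\vee\otimes C).$$

*Proof.* Put $C'=M^\vee\otimes C|_{W_k}$. The set $P_k$ is closed in the open set $W_k$, so the left side is $R\Gamma_{P_k}(W_k,C')$. Since $P_k\cap P_k^-=E_k$ is compact, there are natural maps
$$R\Gamma_{P_k}(W_k,C')\to R\Gamma_{E_k}(P_k^-,C'|_{P_k^-})\to R\Gamma_c(P_k^-,C').$$
The outer terms commute with direct sums in $C$, the first because $M_{P_k}$ is compact. So it suffices to show that the composite is an isomorphism for $C=\mathbb F_{\bar\sigma}$.

If $\sigma$ has no vertex in $S_k$, both sides vanish. Otherwise $\bar\sigma\cap W_k$ is nonempty and convex. On it $M$ is a sum of shifted constant sheaves, so we may take $M=\mathbb F$.

Suppose $\sigma$ has a vertex in some $S_i$ with $\delta(i)>\delta(k)$. Then $(\bar\sigma\cap W_k)\setminus P_k$ is nonempty and convex, so the left side vanishes. The set $\bar\sigma\cap P_k^-$ is a closed simplex with a nonempty proper closed face removed, so the right side vanishes too.

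If there is no such vertex, then $\bar\sigma\cap W_k\subset P_k$, and $\bar\sigma\cap P_k^-$ is the closed simplex $\bar\sigma\cap E_k$. The map is then the identity of $\mathbb F$. ∎

## Chapter 2. The duality functor

### 2.1. Construction

**2.1.1.** Let $\widehat{\mathcal D}_\delta(X)$ be the smallest triangulated subcategory of $\mathcal D_{\mathcal T}(X)$ that contains $\mathcal D_\delta(X)$ and is closed under direct sums. Its objects have locally constant cohomology on perverse strata, and its finite objects form $\mathcal D_\delta(X)$. We define $\widehat{\mathcal D}_{lc}(E_S)$ from $\mathcal D_{lc}(E_S)$ in the same way. Restriction maps $\widehat{\mathcal D}_\delta(X)$ to $\widehat{\mathcal D}_\delta(X_m)$ and to $\widehat{\mathcal D}_{lc}(E_S)$.

A triangulated functor out of a compactly generated category has a right adjoint if it preserves sums [Nee, Theorem 4.1]. So the inclusion $\widehat{\mathcal D}_\delta(X)\to\mathcal D_{\mathcal T}(X)$ has a right adjoint $K=K_\delta$. Every $F$ lies in a triangle
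$$KF\to F\to QF\to KF[1],\tag{2}$$
with $KF\in\widehat{\mathcal D}_\delta(X)$ and $\operatorname{Hom}(G,QF)=0$ for all $G\in\mathcal D_\delta(X)$. These two properties determine the triangle. Taking $G$ to be a shift of $\mathbb F_X$ shows that $K$ preserves hypercohomology.

**2.1.2.** We shall argue by induction on $n$, with the following notation. Put $Y=X_{n-1}$, and let $i:Y\to X$, $j:S_n\to X$ and $\iota:E_n\to X$ be the inclusions. The open star of $Y$ is $V=X\setminus E_n$, and $u,r$ are as in 1.2.3. The definitions give:

- if $n$ has type $*$, then $P_n=S_n$ and $P_k\subset Y$ for $k<n$;
- if $n$ has type $!$, then $P_n=E_n$, $P_n^-=S_n$, and $P_k=r^{-1}(P_k\cap Y)$ for $k<n$.

**Lemma.** *If $n$ has type $!$, then every $G\in\widehat{\mathcal D}_\delta(X)$ lies in a triangle*
$$u_!r^*i^*G\to G\to\iota_*\iota^*G\to.$$

*Proof.* Lemma 1.2.3 gives a map $u_!r^*i^*G\to G$ which is the identity on $Y$. Its cone is locally constant along each $P_S\subset V$, and each such $P_S$ is connected and meets $Y$. So the map is an isomorphism on $V$. ∎

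**2.1.3. Lemma.** *For $F\in\mathcal D_c(X)$, the restriction of (2) to $Y$ is the triangle (2) of $i^*F$. If $n$ has type $*$, then $j^*QF=0$.*

*Proof.* Let $n$ have type $!$. We know that $i^*KF\in\widehat{\mathcal D}_\delta(Y)$. For $H\in\mathcal D_\delta(Y)$ we have $u_!r^*H\in\mathcal D_\delta(X)$, so
$$\operatorname{Hom}(H,i^*QF)=\operatorname{Hom}(u_!r^*H,QF)=0.$$

Let $n$ have type $*$. Complete the natural map $F\to i_*Q(i^*F)$ to a triangle $G\to F\to i_*Q(i^*F)\to$. Then $G$ is an extension of $i_*K(i^*F)$ by $j_!j^*F$, and both of these lie in $\widehat{\mathcal D}_\delta(X)$. By adjunction, $i_*Q(i^*F)$ receives no nonzero maps from $\mathcal D_\delta(X)$. So this triangle is (2). ∎

**2.1.4. Proposition.** *For all $F,F'\in\mathcal D_c(X)$ we have $R\Gamma(X,QF\otimes F')=0$.*

*Proof.* We may take $F'=j_{S!}\mathcal L$, so the claim is that $R\Gamma_c(S,QF\otimes\mathcal L)=0$. By Lemma 2.1.3 we may replace $X$ by $X_{\dim S}$ and assume that $\dim S=n$.

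If $n$ has type $*$, then $QF$ vanishes on $S$. If $n$ has type $!$, then $S$ is a component of $P_n^-$. Lemma 1.2.4 gives
$$R\Gamma_c(S,QF\otimes\mathcal L)\cong R\operatorname{Hom}((\mathcal L^\vee)_{P_S},QF)=0.\qquad∎$$

### 2.2. Proof of Theorem A

**2.2.1.** Let $F,F'\in\mathcal D_c(X)$. By (1) and Proposition 2.1.4,
$$\operatorname{Hom}(QF,F'[m])=H^{-m}(X,QF\otimes\mathbb DF')^*=0$$
for all $m$. Hence
$$\operatorname{Hom}(F,F')\cong\operatorname{Hom}(KF,F')\cong\operatorname{Hom}(KF,KF'),$$
and the composite is the map induced by $K$. This proves part (1).

**2.2.2. Lemma.** *Let $G\in\widehat{\mathcal D}_\delta(X)$, $F\in\mathcal D_c(X)$ and $M\in\mathcal D_{lc}(S)$.*

*(a) If $S$ has type $*$, then*
$$\operatorname{Hom}(G,Rj_{S*}M)\cong\operatorname{Hom}(G|_{E_S},M),\qquad KF|_{E_S}\cong F|_{E_S}.$$

*(b) If $S$ has type $!$, then*
$$R\Gamma(X,Rj_{S*}M\otimes G)\cong R\Gamma(E_S,M\otimes G),$$
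$$R\operatorname{Hom}(M,KF|_{E_S})\cong R\Gamma(X,Rj_{S*}M^\vee\otimes F).$$

*Proof.* By Lemma 2.1.3 we may assume that $\dim S=n$.

(a) Here $S=P_S$. The restriction map $\operatorname{Hom}(G|_S,M)\to\operatorname{Hom}(G|_{E_S},M)$ is bijective for $G\in\mathcal D_\delta(X)$ by homotopy invariance. Both sides turn sums into products, so it is bijective for all $G\in\widehat{\mathcal D}_\delta(X)$. The second claim follows from Lemma 2.1.3.

(b) Put $N=Rj_{S*}M$. Then $\mathbb DN$ is an extension by zero from $S$, so $i^*\mathbb DN=0$. By (1) and Lemma 1.2.3, $R\Gamma(X,N\otimes u_!r^*i^*G)=0$. The first claim now follows from Lemma 2.1.2. For the second, apply the first to $M^\vee$ and $G=KF$, and use Proposition 2.1.4. ∎

*Remark.* The lemma and (1) describe the image of $K$ in general. It is the triangulated subcategory generated by the objects of $\widehat{\mathcal D}_\delta(X)$ representing $G\mapsto\operatorname{Hom}(G|_{E_S},\mathcal L)$ for $S$ of type $*$, and $G\mapsto H^0(E_S,\mathcal L\otimes G)^*$ for $S$ of type $!$.

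**2.2.3. Lemma.** *If $KF$ is finite for every $F\in\mathcal D_c(X)$, then $K:\mathcal D_c(X)\to\mathcal D_\delta(X)$ is an equivalence.*

*Proof.* By 2.2.1 the essential image $\mathcal I$ of $K$ is a triangulated subcategory. We show by induction on $n$ that it contains every $G\in\mathcal D_\delta(X)$.

By Lemma 2.1.3 the hypothesis passes to $Y$. So $i^*G\cong KH$ for some $H\in\mathcal D_c(Y)$. The object $G'=K(i_*H)$ lies in $\mathcal I$, and $i^*G'\cong i^*G$.

Let $n$ have type $*$. Then $j^*G'=0$, so $G'\cong i_*i^*G$. The object $j_!j^*G$ lies in $\mathcal D_c(X)\cap\mathcal D_\delta(X)$ and is therefore fixed by $K$. Hence $G\in\mathcal I$.

Let $n$ have type $!$. By Lemma 2.1.2, applied to $G$ and $G'$, it suffices to show that $\iota_*M\in\mathcal I$ for all $M\in\mathcal D_{lc}(E_n)$. For $M'\in\mathcal D_{lc}(E_n)$ we have $i^*K(j_!M')=0$. So Lemma 2.1.2 gives $K(j_!M')\cong\iota_*\Theta M'$, where $\Theta=\iota^*Kj_!$ is a fully faithful endofunctor of $\mathcal D_{lc}(E_n)$. By Lemma 1.2.4,
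$$\operatorname{Hom}(M,\Theta M')=\operatorname{Hom}(\iota_*M,j_!M')=H^0_c(S_n,M^\vee\otimes M').$$
The right side is unchanged when $(M,M')$ is replaced by $(M'^\vee,M^\vee)$. Therefore
$$\operatorname{Hom}(M,\Theta M')\cong\operatorname{Hom}(\Theta(M^\vee)^\vee,M').$$
Thus $M\mapsto\Theta(M^\vee)^\vee$ is left adjoint to $\Theta$. It is also fully faithful, so the unit of the adjunction is an isomorphism. Hence $\Theta$ is essentially surjective. ∎

**2.2.4.** Let $H\in\widehat{\mathcal D}_{lc}(E_S)$. *The functor $\operatorname{Hom}(-,H)$ on $\mathcal D_{lc}(E_S)$ is representable if and only if $H$ is finite.* Indeed, suppose $H_0$ represents it. The cone of the resulting map $H_0\to H$ lies in $\widehat{\mathcal D}_{lc}(E_S)$ and is orthogonal to the generators of that category, so it vanishes. The converse is clear.

The complex $KF$ is finite if and only if all its restrictions to the sets $E_S$ are finite. For $S$ of type $*$ this is automatic by Lemma 2.2.2(a). For $S$ of type $!$, Lemma 2.2.2(b) shows that it is the representability condition of part (2). Together with Lemma 2.2.3, this proves the criterion.

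If $S$ is an $\mathbb F$-cell, then $\mathcal D_{lc}(S)$ is the bounded derived category of finite-dimensional vector spaces. The functor is then represented by the constant complex with stalk $R\Gamma(X,N_S\otimes F)$. This completes part (2).

**2.2.5.** Suppose that all strata are simply connected. Then the sheaves $\mathbb F_{\bar T}$ generate $\mathcal D_c(X)$, so it suffices to test finiteness of $KF$ for $F=\mathbb F_{\bar T}$. Let $S$ have type $!$, and put $U=U_T\cap S$. Lemma 1.2.3, applied to the full subcomplex $\bar T$, gives
$$R\Gamma(X,Rj_{S*}M^\vee\otimes\mathbb F_{\bar T})\cong R\Gamma(U_T,Rj_{S*}M^\vee)=R\Gamma(U,M^\vee).$$

Replace $U\to S$ by a fibration $g$ with fibre $\Phi$, and put $H=Rg_*\mathbb F|_{E_S}$. By homotopy invariance, $R\Gamma(U,M^\vee)\cong R\operatorname{Hom}(M,H)$. The complex $H$ is bounded below, and its cohomology sheaves are constant with stalks $H^*(\Phi;\mathbb F)$. It is the homotopy colimit of its truncations, so it lies in $\widehat{\mathcal D}_{lc}(E_S)$. By 2.2.4, our functor is representable exactly when $H^*(\Phi;\mathbb F)$ is finite-dimensional. This is part (3), and Theorem A is proved. ∎

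*Example.* Stratify $S^2\times S^2$ by a point $T$ and its complement $S\simeq S^2\vee S^2$, and let $\delta(4)<0$. Then $U$ has the homology of $S^3$. If $\Phi$ had finite-dimensional homology with top degree $d$, the Serre spectral sequence would give $H_{d+2}(U)\cong H_2(S)\otimes H_d(\Phi)$. This space has dimension at least two, a contradiction. So infinite complexes cannot be avoided in Theorem A(1).

## Chapter 3. Koszul duality

### 3.1. Simple perverse sheaves and injective $\delta$-sheaves

In this section all strata are $\mathbb F$-cells, so $K:\mathcal D_c(X)\to\mathcal D_\delta(X)$ is an equivalence. The letters (b) and (c) refer to the conditions in Theorem B.

**3.1.1.** Define
$$L_S=\begin{cases}N_S[\delta(S)]=Rj_{S*}\mathbb F[-p(S)],& S\text{ of type }*,\\ (\mathbb DN_S)[\delta(S)]\cong j_{S!}\mathbb F[-p(S)],& S\text{ of type }!,\end{cases}$$
and put $J_S=K(L_S)[-\delta(S)]$. The $L_S$ generate $\mathcal D_c(X)$, so the $J_S$ generate $\mathcal D_\delta(X)$.

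For $G\in\mathcal D_\delta(X)$, let $G_S$ be its stalk at a point of $E_S$. Lemma 2.2.2 and (1) give, for both types,
$$\operatorname{Hom}(G,J_S[m])\cong H^{-m}(G_S)^*.\tag{3}$$
Put $Z^*(S,T)=H^*((J_S)_T)$. Since $K$ is fully faithful, (3) implies
$$\operatorname{Ext}^i(L_S,L_T)\cong Z^{\delta(S)-\delta(T)-i}(S,T)^*.\tag{4}$$

By Lemma 2.2.2, the stalk $(KF)_T$ is $F_t$ for $T$ of type $*$, where $t\in T$. For $T$ of type $!$ it is $R\Gamma(X,N_T\otimes F)$. Using 1.1.4 and choosing $s\in S$, we obtain the following values of $Z^*(S,T)$:

| | $T$ of type $*$ | $T$ of type $!$ |
|---|---|---|
| $S$ of type $*$ | $H^*((N_S)_t)$ | $H^*(X,N_S\otimes N_T)$ |
| $S$ of type $!$ | $0$ | $H^*((N_T)_s)$ |

In particular, if $S\ne T$ and $Z^*(S,T)\ne0$, then $\delta(S)>\delta(T)$.

**3.1.2. Lemma.** *All the spaces $Z^*(S,T)$ are concentrated in degree $0$ if and only if (b) and (c) hold.*

*Proof.* The table shows that (b) and (c) suffice, and that (c) is necessary. To prove (b), we show that $N_S|_T$ is concentrated in degree $0$ for every stratum $T\subset\bar S\setminus S$. We use induction on $\dim S$ and, for fixed $S$, on $m=\dim T$.

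If $S$ and $T$ have the same type, this is read off from the table. Otherwise the table gives $H^{>0}(X,N_S\otimes N_T)=0$. By induction, the restriction of $N_S\otimes N_T$ to $X_{m-1}$ is a sheaf, so it has no cohomology in degrees $\ge m$. For $a>0$, the outer terms of the exact sequence
$$H^{m+a-1}(X_{m-1},N_S\otimes N_T)\to H^{m+a}_c(T,N_S)\to H^{m+a}(X,N_S\otimes N_T)$$
therefore vanish. The middle term is $H^a((N_S)_t)$ by 1.1.4. ∎

**3.1.3. Lemma.** *Assume (b). Then $\nabla_S=N_S[-p(S)]$ and $\Delta_S=j_{S!}\mathbb F[-p(S)]$ are perverse, and the $L_S$ are the simple perverse sheaves.*

*Proof.* Let $T\subset\bar S\setminus S$. We have $j_T^!\nabla_S=0$, while $j_T^*\nabla_S$ lies in degree $p(S)\le p(T)$. The inequality is strict if $S$ has type $*$.

Dually, $j_T^*\Delta_S=0$, while $j_T^!\Delta_S$ lies in degree $p(S)+\dim S-\dim T\ge p(T)$. The inequality is strict if $S$ has type $!$. Now apply 1.2.2. ∎

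**3.1.4. Lemma.** *Assume (b), and put $\Pi_S=K^{-1}(\mathbb F_{P_S})[\delta(S)]$. For $F\in\mathcal D_c(X)$, the multiplicity of $L_S$ in the $m$-th perverse cohomology of $F$ is $\dim\operatorname{Ext}^m(\Pi_S,F)$. The object $\Pi_S$ is the projective cover of $L_S$, and $D^b(\mathcal M(X,\delta))\simeq\mathcal D_c(X)$.*

*Proof.* By (3), $\operatorname{Ext}^m(\Pi_S,L_T)$ is $\mathbb F$ if $S=T$ and $m=0$, and is zero otherwise. The first claim follows by dévissage.

In particular $\operatorname{Ext}^m(\Pi_S,\nabla_T)=0$ for $m\ne0$. By adjunction, $j_T^*\Pi_S$ is concentrated in degree $p(T)$. So $\Pi_S$ is an iterated extension of the $\Delta_T$, and hence is perverse. It has no higher Ext groups with any perverse sheaf, and $L_S$ is its only simple quotient, with multiplicity one. The last claim follows from 1.2.2. ∎

Thus, under (b), $\mathcal M(X,\delta)$ is the category of finite-dimensional modules over $A=\operatorname{End}(\bigoplus_S\Pi_S)^{\mathrm{op}}$. We call the category *Koszul* if $A$ admits a Koszul grading. Recall that the quadratic dual $A^!$ is then Koszul, and that the Yoneda algebra of the simple $A$-modules is $(A^!)^{\mathrm{op}}$ [BGS, 2.9.1, 2.10.1]. In particular the Yoneda algebra is generated in degrees $0$ and $1$.

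**3.1.5. Lemma.** *Assume (b), and suppose that $\operatorname{Ext}^1(L_S,L_T)=0$ unless $\delta(S)-\delta(T)=1$. Then $\mathcal M(X,\delta)$ is Koszul if and only if $\operatorname{Ext}^i(L_S,L_T)=0$ unless $i=\delta(S)-\delta(T)$.*

*Proof.* Necessity follows from generation of the Yoneda algebra in degrees $0$ and $1$.

For sufficiency, place $\operatorname{Hom}(\Pi_T,\Pi_S)$ in degree $\delta(S)-\delta(T)$. Every arrow in the quiver of $A$ has degree one, so this is a positive grading with semisimple $A_0$. In the minimal graded resolution of $L_S$, each copy of $\Pi_T$ is generated in degree $\delta(S)-\delta(T)$. Such a copy occurs in the $i$-th term only if $\operatorname{Ext}^i(L_S,L_T)\neq0$. So the resolution is linear. ∎

### 3.2. Proof of Theorem B

Here $X$ is again an arbitrary compact stratified polyhedron.

**3.2.1.** Condition (1) implies (2), because injective objects have no higher Ext groups between them.

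**3.2.2.** Assume (2). Let $L=IC(S,\mathcal L)$ be simple, put $k=\dim S$, and let $i:X_{k-1}\to X_k$ be the inclusion.

If $S$ has type $*$, then $\delta(T)<\delta(S)$ for all strata $T\subset X_{k-1}$. Negative Ext groups between perverse sheaves vanish, so (2) gives $\operatorname{Ext}^*(L',L)=0$ for every simple $L'$ supported on $X_{k-1}$. These $L'$ generate $\mathcal D_c(X_{k-1})$. Hence $i^!L=0$ and $L=Rj_{S*}\mathcal L[-p(S)]$. If $S$ has type $!$, the dual argument gives $L=j_{S!}\mathcal L[-p(S)]$.

In either case
$$H^m(S,\mathcal L)=\operatorname{Ext}^m(IC(S,\mathbb F),IC(S,\mathcal L)),$$
which vanishes for $m>0$ by (2). So every stratum is an $\mathbb F$-cell, and the simple objects are the $L_S$ of 3.1.1. Formula (4) and Lemma 3.1.2 now give (b) and (c). Thus (2) implies (3).

**3.2.3.** Assume (3). By Lemma 3.1.2, each $J_S$ is a sheaf. By formula (3), it is the injective hull of the simple $\delta$-sheaf $\mathbb F_{P_S}$, and $\operatorname{Ext}^{>0}(G,J_S)=0$ for every $\delta$-sheaf $G$. The same formula shows that every $\delta$-sheaf embeds in a finite sum of the $J_S$.

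By 1.2.2, $D^b(\mathcal{SH}_\delta(X))\simeq\mathcal D_\delta(X)$. By Lemma 3.1.3, the simple perverse sheaves are the $L_S$, and $KL_S=J_S[\delta(S)]$. So $K$ is an equivalence as in (1).

**3.2.4.** It remains to prove the final assertions. Lemma 3.1.4 gives $D^b(\mathcal M(X,\delta))\simeq\mathcal D_c(X)$, and $A$ is Koszul by Lemma 3.1.5.

Put $J=\bigoplus_SJ_S$. The functor $K$ identifies the Yoneda algebra of $A$ with $\operatorname{End}(J)$, so $A^!\cong\operatorname{End}(J)^{\mathrm{op}}$. As $J$ is an injective cogenerator, the functor $G\mapsto\operatorname{Hom}(G,J)^*$ identifies $\mathcal{SH}_\delta(X)$ with the category of finite-dimensional $A^!$-modules.

For $F\in\mathcal D_c(X)$, represent $KF$ by a minimal bounded complex of injectives. The multiplicity of $J_S$ in degree $m$ is
$$\dim\operatorname{Ext}^m(\mathbb F_{P_S},KF)=\dim\operatorname{Ext}^{m+\delta(S)}(\Pi_S,F).$$
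By Lemma 3.1.4, $F$ is perverse if and only if this complex is linear. Linear complexes are minimal, and there are no nonzero homotopies between them, since $\operatorname{Hom}(J_S,J_T)=0$ when $\delta(T)>\delta(S)$. So morphisms of perverse sheaves correspond to chain maps. Theorem B is proved. ∎

### 3.3. Regular cell complexes. Proof of Theorem C

**3.3.1.** Let $X$ be a finite regular cell complex. Its cells are contractible and $N_\sigma=\mathbb F_{\bar\sigma}$, so (a) and (b) hold. The table in 3.1.1 says that $Z^*(\sigma,\tau)=H^*(\bar\sigma\cap\bar\tau;\mathbb F)$ when $\sigma$ has type $*$ and $\tau$ has type $!$. For every pair that is not mixed, $Z^*(\sigma,\tau)$ is zero or is $\mathbb F$ in degree $0$. Part (1) follows from Theorem A, Lemma 3.1.4 and formula (4).

**3.3.2.** Let $(\sigma,\tau)$ be mixed, and let $m\ge1$ be the smaller of the two dimensions. The number $\delta(\sigma)-\delta(\tau)$ counts the integers of type $*$ in $[1,\dim\sigma]$ together with those of type $!$ in $[1,\dim\tau]$. It is therefore at least $m+1$.

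The intersection $\bar\sigma\cap\bar\tau$ is a subcomplex of an $m$-ball, so it has no homology in degrees $\ge m$. Hence $\operatorname{Ext}^1(L_\sigma,L_\tau)=0$ for mixed pairs. For the other pairs, (4) shows that this group vanishes unless $\delta(\sigma)-\delta(\tau)=1$. So Lemma 3.1.5 applies, and with Theorem B it proves part (2).

**3.3.3.** Write $\tau\le\sigma$ if $Z^*(\sigma,\tau)\ne0$. Explicitly, this means that one of the following holds:

- both cells have type $*$ and $\tau\subset\bar\sigma$;
- both have type $!$ and $\sigma\subset\bar\tau$;
- $\sigma$ has type $*$, $\tau$ has type $!$, and their closures have a common vertex.

This relation is transitive. It is generated by the incident pairs with $\delta(\tau)<\delta(\sigma)$, since in the third case one can pass through the common vertex. These generating pairs are exactly the pairs of distinct cells for which $P_\tau$ meets the closure of $P_\sigma$. So the closed subsets of $\Lambda$ are the lower sets of this order.

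Let $D^b(\Lambda)$ be the bounded derived category of sheaves on $\Lambda$ with finite-dimensional stalks. It is generated by the injective sheaves $I_\sigma=\mathbb F_{\{\tau\le\sigma\}}$. The functor $\pi^*$ maps it to $\mathcal D_\delta(X)$, so $R\pi_*Q=0$ and $R\pi_*\cong R\pi_*K$. Since $K$ is an equivalence, $R\pi_*$ is an equivalence on $\mathcal D_c(X)$ if and only if $\pi^*:D^b(\Lambda)\to\mathcal D_\delta(X)$ is one. By (3), $R\pi_*J_\sigma\cong I_\sigma$.

If $\pi^*$ is an equivalence, then $J_\sigma\cong\pi^*I_\sigma$. So every nonzero $Z^*(\sigma,\tau)$ is $\mathbb F$ in degree $0$.

Conversely, suppose this holds. The counit $\pi^*I_\sigma\to J_\sigma$ is then a map of sheaves with equal stalk dimensions, and it is bijective over $P_\sigma$. The set where its kernel has nonzero stalks is a relatively open union of perverse strata in $\pi^{-1}\{\tau\le\sigma\}$. If this set were nonempty it would contain $P_\sigma$. So the counit is an isomorphism at $J_\sigma$, and hence the unit is an isomorphism at $I_\sigma$. These objects generate the two categories, so $\pi^*$ is an equivalence. Theorem C is proved. ∎

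**3.3.4. Corollary.** *The category $\mathcal M(X,\delta)$ is Koszul for every finite regular cell complex $X$ if and only if all integers $k\ge2$ have the same type. There are four such perversities.*

*Proof.* If the condition holds, one cell in each mixed pair is an edge. A subcomplex of a closed edge has no higher homology.

Otherwise choose $a,b\ge2$ of opposite types. Take balls of dimensions $a$ and $b$, each with one top cell and two cells in every smaller dimension, and glue them along their $1$-skeleta. The two top cells form a mixed pair whose closures meet in a circle. ∎

For the middle perversities the types alternate, and we may take $a=2$, $b=3$. The resulting complex is a $3$-ball with an extra disc attached along its equator. It has eight cells.

*Example.* Let $\delta$ be a middle perversity and $\Sigma$ any finite simplicial complex. After subdivision, embed $\Sigma$ as a full subcomplex in triangulated spheres of dimensions $a-1$ and $b-1$, where $a,b$ are large and have opposite types. Glue the spheres along $\Sigma$ and fill each with a single cell.

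The closures of these two cells meet in $\Sigma$. Any other two closed cells meet in a closed cell or not at all. So $\mathcal M(X,\delta)$ is Koszul if and only if $H_{>0}(\Sigma;\mathbb F)=0$. For $\Sigma=\mathbb{RP}^2$ this happens exactly when $\operatorname{char}\mathbb F\ne2$.

## Chapter 4. Coarser stratifications and Verdier duality

### 4.1. Proof of Theorem D

**4.1.1.** Let $K'$ be the duality functor of $X'$. By Theorems B and C, it identifies $\mathcal M(X',\delta)$ with the category of linear complexes on $X'$. Perversity of a complex is unaffected by refinement [BBD, 2.1.14], so
$$\mathcal M(X,\delta)=\mathcal M(X',\delta)\cap\mathcal D_c(X).$$
It therefore suffices to prove the following statement.

**4.1.2. Lemma.** *An object $F\in\mathcal D_c(X')$ lies in $\mathcal D_c(X)$ if and only if $H_c^*(\sigma\cup\tau,K'F)=0$ for all pairs $\sigma,\tau$ as in Theorem D.*

*Proof.* The complex $F$ is locally constant along a stratum $S$ if and only if the generization maps $F_\sigma\to F_\tau$ are isomorphisms for all incident simplices in $S$. Since $S$ is locally closed, it contains every simplex lying between two of its simplices in the face order. So it suffices to consider faces of codimension one.

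For such a pair, consider the triangle
$$R\Gamma_c(\tau,F)\to R\Gamma_c(\sigma\cup\tau,F)\to R\Gamma_c(\sigma,F)\to.$$
Its connecting map is the generization map, up to sign and shift. So the generization map is an isomorphism if and only if $R\Gamma_c(\sigma\cup\tau,F)=0$. Finally, Proposition 2.1.4 for $X'$, with $F'=\mathbb F_{\sigma\cup\tau}$, gives
$$R\Gamma_c(\sigma\cup\tau,K'F)\cong R\Gamma_c(\sigma\cup\tau,F).\qquad∎$$

This proves Theorem D.

### 4.2. Proof of Theorem E

**4.2.1. Lemma.** *For $F\in\mathcal D_c(X)$ and $G\in\widehat{\mathcal D}_{-\delta}(X)$ we have $R\Gamma(X,Q_\delta F\otimes G)=0$.*

*Proof.* The expression commutes with sums in $G$. So we may take $G$ to be the extension by zero of some $M\in\mathcal D_{lc}(P_k^-)$. By Lemma 1.2.4, the expression is then $R\operatorname{Hom}((M^\vee)_{P_k},Q_\delta F)$, which is zero. ∎

**4.2.2.** Consider the natural maps
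$$R\Gamma(X,K_\delta F\otimes K_{-\delta}F')\to R\Gamma(X,F\otimes K_{-\delta}F')\to R\Gamma(X,F\otimes F').$$
The first is an isomorphism by Lemma 4.2.1. The second is an isomorphism by Proposition 2.1.4 for the perversity $-\delta$.

Suppose that $K_\delta F$ is finite. By (1) and Lemma 4.2.1, $\operatorname{Hom}(G,\mathbb DQ_\delta F)=0$ for all $G\in\widehat{\mathcal D}_{-\delta}(X)$. So the natural map $\mathbb DF\to\mathbb DK_\delta F$ becomes an isomorphism after applying $K_{-\delta}$. That is,
$$K_{-\delta}\circ\mathbb D\simeq\widetilde{\mathbb D}\circ K_\delta.$$
Theorem E is proved. ∎

*Remark.* If all strata are $\mathbb F$-cells, it follows that $\widetilde{\mathbb D}$ is an anti-equivalence from $\mathcal D_\delta(X)$ to $\mathcal D_{-\delta}(X)$. It takes the object $J_S$ for $\delta$ to the object $J_S$ for $-\delta$.
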